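\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\N}{\mathbb N}
\newcommand{\supp}{\operatorname{supp}}

\title{Projection and positivity beyond star reducible Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Green proved that the Kazhdan--Lusztig basis of a star reducible Coxeter group projects to the canonical basis of the Temperley--Lieb quotient, and that the latter has nonnegative structure constants. We prove the same for every Coxeter graph whose independence number is less than its smallest edge label, and we prove the projection property when the two numbers are equal. Neither inequality can be relaxed. We also show that both properties fail for suitable simply laced groups, and we disprove the positivity conjecture of Green and Losonczy and Green's conjecture on generalized Jones traces. Finally, we determine the affine Weyl groups and the simply laced trees for which positivity holds.
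\end{abstract}

\maketitle

\section*{Introduction}

Let $W$ be a Coxeter group with finite Coxeter graph $X$. Its Hecke algebra has a Temperley--Lieb quotient $TL(X)$, for which Green and Losonczy \cite{GL1} constructed a canonical basis $\{c_w\}$ indexed by the fully commutative elements. They conjectured that this basis always has structure constants in $\N[v,v^{-1}]$ \cite[Conjecture 1.2.4]{GL2}. They also raised the question of whether $c_w$ is always the image of the Kazhdan--Lusztig element $C'_w$; this is the ``projection property''. Green \cite{G2} later introduced two related conditions: Property W, for which no counterexample was known, and Property B, the existence of a generalized Jones trace, which he conjectured for all Coxeter groups.

The main theorem of \cite{G1} establishes Property W, the projection property, two multiplication formulae and positivity when $W$ is star reducible. We call this list of conclusions ``Property G''. By \cite{GL3} and the theorem of Elias and Williamson \cite{EW}, Property G also holds if the kernel of the quotient map is spanned by Kazhdan--Lusztig elements. The finite and affine groups of this second kind were found in \cite{GL3,Sh}. As far as we know, the general questions have remained open.

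In this paper we compare two invariants of $X$: the largest number $\alpha$ of pairwise commuting generators, and the smallest edge label $m$. We shall show (Theorem \ref{main}) that Property G holds if $\alpha<m$, and that the projection property holds if $\alpha\le m$. This covers graphs of every shape and rank. For each finite $m$, both inequalities are best possible (Example \ref{sharp}).

We then show (Theorem \ref{stars}) that Green's theorem does not extend to all Coxeter groups. Among simply laced stars, positivity fails with four leaves (type $\widetilde D_4$), the projection property and Property W fail with five, and Property B fails with six. The least possible rank of a counterexample turns out to be $4$ for positivity and $5$ for projection.

Finally, we give exact criteria in several classes. For connected graphs whose labels are all at least $8$, the projection property is equivalent to $\alpha\le m$; if these labels are all equal, Property G is equivalent to $\alpha<m$ (Theorem \ref{large}). An irreducible affine Weyl group satisfies the positivity conjecture unless it has type $\widetilde B_n$, $\widetilde D_n$ or $\widetilde E_7$, and a simply laced tree satisfies it only if it is star reducible (Theorem \ref{class}).

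Throughout, positivity means positivity in $\N[v,v^{-1}]$, as in the conjecture. Green obtains the finer ring $\N[v+v^{-1}]$, which we recover only for $\alpha\le2$ (Remark \ref{delta}).

\section{Preliminaries}

Let $S$ be the vertex set of $X$. Distinct $s,t\in S$ are \emph{adjacent}, or \emph{neighbours}, if $m(s,t)\ge3$. A set $K\subseteq S$ is \emph{independent} if its elements commute, and we then also write $K$ for their product. Let $\alpha=\alpha(X)$ be the largest size of an independent set. Let $m=m(X)$ be the least label $m(s,t)$ of an edge, with $m=\infty$ if there are no edges. We write $D_L(w)$ and $D_R(w)$ for the descent sets of $w$. If $I=\{s,t\}$ is an edge with finite label, $w_I$ denotes the longest element of $W_I$, and its two reduced words are called \emph{braids}.

The set $W_c$ of fully commutative elements consists of those with no reduced factorization $xw_Iy$. The \emph{heap} of a word is the partial order on its positions generated by putting $i$ below $j$ when $i<j$ and the two letters are equal or adjacent. A \emph{bad chain} is a convex chain in the heap that spells $ss$ or a braid. By Tits' solution of the word problem, a word is a reduced expression for an element of $W_c$ if and only if it has no bad chain \cite{St}. In that case, the left and right descents are the minimal and maximal elements of the heap.

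Put $\A=\mathbb Z[v,v^{-1}]$, $u=v^{-1}$, $\A^-=\mathbb Z[u]$ and $\delta=v+u$. We use only the scaled standard basis of the Hecke algebra $\HH$, and denote it by $\{T_w\}$ without the tilde of \cite{G1}. Thus $T_s^2=(v-u)T_s+1$. The Kazhdan--Lusztig element \cite{KL} is
\[
C'_w=T_w+\sum_{y<w}P^*_{y,w}T_y,\qquad P^*_{y,w}\in u\A^-,
\]
and $\mu(y,w)$ is the coefficient of $u$ in $P^*_{y,w}$. By \cite{EW}, the $P^*_{y,w}$ and the structure constants of the $C'$-basis lie in $\N[v,v^{-1}]$.

Let $\theta:\HH\to TL(X)$ be the quotient by the ideal generated by all the $C'_{w_I}$. Put $t_w=\theta(T_w)$ and $b_s=t_s+u$. For $I=\{s,t\}$ with finite label we have
\begin{equation}\label{rel}
t_{w_I}=-\sum_{d\in W_I,\ d\ne w_I}u^{m(s,t)-\ell(d)}\,t_d .
\end{equation}
The $t_w$ with $w\in W_c$ form a basis \cite{Gra}. If $z\notin W_c$, then $t_z$ is a combination of basis elements of length less than $\ell(z)$.

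For $w\in W_c$, let $b_w$ be the product of the $b_s$ along a reduced word; it equals $t_w$ plus shorter terms. We have $b_s^2=\delta b_s$. A product of the $b_s$ along a braid is an integer combination of shorter alternating products with the same first and last factors \cite[Proposition 2.6]{G1}. In particular $b_sb_tb_s=b_s$ if $m(s,t)=3$, and $b_sb_tb_sb_t=2b_sb_t$ if $m(s,t)=4$.

Let $\LL$ be the $\A^-$-span of $\{t_w:w\in W_c\}$. We write $\deg h\le k$ if $h\in v^k\LL$, and $\equiv$ for congruence modulo $u\LL$. For $w\in W_c$, the element $c_w$ is the unique bar-invariant element with $c_w\equiv t_w$. A bar-invariant element congruent to $\sum n_wt_w$, where $n_w\in\mathbb Z$, is equal to $\sum n_wc_w$ \cite[Theorem 1.4]{G1}. We set $c_z=0$ for $z\notin W_c$. Note that $c_K=b_K$ for independent $K$.

\begin{definition}
An element is \emph{weakly complex} if it is not in $W_c$ but has the form $sw$ with $s\in S$ and $w\in W_c$. We say that $X$ has \emph{Property G} if the following hold.
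\begin{itemize}
\item[(G1)] (Property W) We have $t_z\in u\LL$ for all weakly complex $z$.
\item[(G2)] For $w\in W_c$, the product $c_sc_w$ is $\delta c_w$ if $sw<w$, and is $c_{sw}+\sum_{sy<y}\mu(y,w)c_y$ otherwise.
\item[(G3)] If $s,t$ are adjacent, $w\in W_c$ and $tw<w$, then $c_sc_w$ is $c_{sw}+c_{tw}$ if $stw<tw$, and is $c_{sw}$ otherwise.
\item[(G4)] (Projection) We have $\theta(C'_w)=c_w$ for all $w\in W_c$.
\item[(G5)] (Positivity) The $c$-basis has structure constants in $\N[v,v^{-1}]$.
\end{itemize}
We say that $X$ has \emph{Property B} if $TL(X)$ has a symmetric $\A$-valued bilinear form for which left multiplication by each $t_s$ is self-adjoint and $\langle t_x,t_y\rangle\in\delta_{xy}+u\A^-$ for $x,y\in W_c$.
\end{definition}

Each of (G1)--(G5) passes to induced subgraphs, because the $t$- and $c$-bases are compatible with parabolic subalgebras.

A group is \emph{star reducible} if length-decreasing star operations take every element of $W_c$ to a product of commuting generators.

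\begin{theorem}[Green {\cite[Theorems 4.3, 4.6, 6.3]{G1}}]\label{green}
A star reducible graph has Property G, and $t_w\in\LL$ for all $w\in W$. The graphs $B_n$, $\widetilde E_6$, $\widetilde E_8$ and $\widetilde F_4$ are star reducible. The star reducible simply laced trees are $A_n$, $D_n$, $E_n$ $(n\ge6)$ and $\widetilde E_6$.
\end{theorem}

\begin{lemma}\label{closed}
If $\theta(C'_z)=0$ for all $z\notin W_c$, then $X$ has Property G.
\end{lemma}

\begin{proof}
Induction on length gives $t_z\in u\LL$ for all $z\notin W_c$ (compare \cite[Theorem 2.2.3]{GL3}). This gives (G1). It also gives $\theta(C'_w)\equiv t_w$, and hence (G4). Applying $\theta$ to the formula for $C'_sC'_w$ in \cite{KL} gives (G2). Part (G3) follows from (G4) and \cite[Lemma 4.4]{G1}, which holds for all Coxeter groups. Part (G5) follows from \cite{EW}.
\end{proof}

\section{A degree bound}

In \S2 we bound the degrees of products in $TL(X)$ under the inductive hypothesis
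\[
H(n):\qquad t_z\in\LL\ \text{ for all }z\in W\text{ with }\ell(z)\le n.
\]
For right-angled groups, where $H(n)$ is automatic, bounds of this kind go back to Belolipetsky \cite{Be}. Each statement below has a mirror image, which we use freely.

\begin{lemma}\label{span}
Let $K$ be independent and $h\in\LL\cap TL(X)b_K$. Then $h$ is an $\A^-$-combination of elements $t_xb_K$, where $xK\in W_c$ is a reduced product and $\ell(xK)$ is at most the greatest length occurring in $h$.
\end{lemma}

\begin{proof}
The relations among the $b_s$ preserve the property that a monomial can be commuted so as to end in $b_K$, as in \cite[Lemma 3.1]{G1}. So $TL(X)b_K$ is spanned by the $b_w$ with $K\subseteq D_R(w)$. Any longest $w$ in the $t$-expansion of $h$ therefore has the form $xK$, reduced. The element
\[
t_xb_K=\sum_{K'\subseteq K}u^{|K|-|K'|}t_{xK'}
\]
lies in $\LL\cap TL(X)b_K$ and has leading term $t_w$. We subtract a multiple of it and repeat.
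\end{proof}

\begin{lemma}\label{two}
Assume $H(n)$. If $\ell(q)\le n$ and $q$ has adjacent left descents $a,a'$, then $t_q$ and $b_at_{aq}$ lie in $u\LL$.
\end{lemma}

\begin{proof}
The label of $I=\{a,a'\}$ is finite, and $T_a$ and $T_{a'}$ both multiply $C'_q$ by $v$. Hence $C'_{w_I}C'_q$ is a nonzero multiple of $C'_q$. As $TL(X)$ is free, $\theta(C'_q)=0$. It follows that $t_q=-\sum_{y<q}P^*_{y,q}t_y\in u\LL$. Finally, $b_at_{aq}=t_q+ut_{aq}$.
\end{proof}

\begin{definition}
A triple $(x,K,y)$ is \emph{admissible} if $x,y\in W$, the set $K$ is independent, and the products $xK$ and $Ky$ are reduced. Its \emph{size} is $\ell(x)+|K|+\ell(y)$.
\end{definition}

\begin{proposition}\label{bound}
Assume $H(n)$, and let $(x,K,y)$ be admissible of size at most $n$. Then $t_xt_Kt_y$ and $t_xb_Kt_y$ have degree at most $\alpha-|K|$. If moreover $b_Kt_y\in u\LL$, then $\deg t_xb_Kt_y\le\alpha-|K|-1$.
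\end{proposition}

\begin{proof}
The last assertion follows from the first by applying Lemma \ref{span} to $vb_Kt_y$. For the first, we use induction on the size, then downward induction on $|K|$, then induction on $\ell(y)$. The two products differ by $\sum_{K'\subsetneq K}u^{|K|-|K'|}t_xt_{K'}t_y$, which has degree at most $\alpha-|K|$ by induction. So it suffices to bound either one.

If $xK\notin W_c$, then $t_xb_K$ lies in $\LL$ and involves only lengths less than $\ell(xK)$. Lemma \ref{span} then reduces us to smaller triples. We may thus assume that $xK\in W_c$, and likewise that $Ky\in W_c$.

Suppose that $r\in D_L(y)$ has no neighbour in $K$, and write $y=ry'$. If $xr>x$, then $(x,K\cup\{r\},y')$ is admissible with the same size and product, and we are done. If $x=x'r$ is reduced, then
\[
t_xt_Kt_y=(v-u)\,t_{x'}t_{K\cup\{r\}}t_{y'}+t_{x'}t_Kt_{y'},
\]
and both triples on the right are admissible and smaller. The case where some $r\in D_R(x)$ has no neighbour in $K$ is symmetrical.

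Suppose next that $r\in D_L(y)$ has exactly one neighbour $s\in K$. Since $xK\in W_c$ has right descent $s$, the product $xKr$ is reduced. So $(xs,(K\setminus\{s\})\cup\{r\},ry)$ is admissible with the same size and product. Its middle set has $|K|$ elements and its third entry is shorter, so induction applies.

In the remaining case, each element of $D_L(y)$ has at least two neighbours in $K$, and each element of $D_R(x)$ has at least one. We claim that the word $xKy$ has no bad chain, which gives degree $0$ and completes the proof. A bad chain $C$ must meet both $x$ and $y$. Let $r$ be its first element in $y$.

If $C$ contains an earlier copy of $r$, that copy lies in $x$. By convexity, $r$ is minimal in $y$, and two distinct neighbours of $r$ in $K$ belong to $C$. This is impossible.

Otherwise $C$ is a braid beginning $prp$, with the first $p$ in $x$. This $p$ is either nonmaximal in $x$ or has a neighbour in $K$. Either way, an element outside $C$ lies between the two copies of $p$, contradicting convexity.
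\end{proof}

\section{Shortening a braid}

In \S3 we estimate the terms that arise when \eqref{rel} is applied inside a longer element. Fix $z\notin W_c$ and a reduced factorization $z=xw_Iy$, where $I=\{s,t\}$, with $\ell(xw_I)$ as small as possible. Let $d=r_1\cdots r_k\ne w_I$ be an element of $W_I$ of length $k\ge2$. Then:
\begin{itemize}
\item[(a)] $I$ is disjoint from $D_R(x)$ and $D_L(y)$, so $xd$ and $dy$ are reduced;
\item[(b)] $xd\in W_c$, by minimality;
\item[(c)] no element of $D_R(x)\cap D_L(y)$ commutes with both $s$ and $t$.
\end{itemize}

\begin{lemma}\label{walk}
Assume $H(n)$, where $n=\ell(z)-1$. Then $\deg t_xt_dt_y\le\max(0,\alpha-2)$.
\end{lemma}

\begin{proof}
All the triples below have size at most $n$. By Proposition \ref{bound}, it is enough to write $t_xt_dt_y$ as the product of an admissible triple with $|K|=2$. It is also enough to achieve the following.
\begin{itemize}
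\item[$(*)$] We have $t_xt_dt_y=t_pt_q$, where $q$ has adjacent left descents $a,a'$, the product $pa$ is reduced, and $\deg t_pt_{aq}\le\alpha-1$.
\end{itemize}
Indeed, $t_pt_q=t_pb_at_{aq}-ut_pt_{aq}$, and the first term has degree at most $\alpha-2$ by Lemma \ref{two} and Proposition \ref{bound}.

Suppose first that $r_ky$ has a left descent $r\ne r_k$. If $r$ commutes with $r_k$, then $r\in D_L(y)$. By (b) and (c) we have $r\notin D_R(xd)$, so we may use the triple $(xdr_k,\{r_k,r\},ry)$. If $r$ is adjacent to $r_k$, then $(*)$ holds with $p=xdr_k$, $q=r_ky$ and $a=r_k$. Here the bound on $t_pt_y$ comes from the triple $(pr_{k-1},\{r_{k-1}\},y)$.

We may now assume that $D_L(r_ky)=\{r_k\}$. If $r,r'$ are distinct left descents of an element $g$, then $r'$ is a left descent of $rg$. Since $d\ne w_I$, downward induction gives
\begin{equation}\label{single}
D_L(r_i\cdots r_ky)=\{r_i\}\qquad(1\le i\le k).
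\end{equation}
If $xr_1$ has a right descent $r\ne r_1$, then $r$ commutes with $r_1$ by (b). By \eqref{single} we may then use the triple $(xr,\{r,r_1\},r_1dy)$. So we also assume that $D_R(xr_1)=\{r_1\}$.

Choose a reduced factorization $dy=r_1\cdots r_jq$, with $j\ge k$ maximal subject to $D_L(r_i\cdots r_jq)=\{r_i\}$ for all $i\le j$. Consecutive letters $r_i$ are adjacent, and $r_1\cdots r_j$ contains no braid. In the heap of the word $p=xr_1\cdots r_j$, all of $x$ lies below $r_1$. By (b), a bad chain in $p$ would have to meet $x$ and extend beyond $d$. It would then contain $d$, so its last element in $x$ would lie in $I\cap D_R(x)$, contrary to (a). Hence $p\in W_c$ and $D_R(p)=\{r_j\}$.

If $q=1$, the product is $t_p\in\LL$. Otherwise $q$ has distinct left descents $a,a'$, and both are adjacent to $r_j$. If they commute, we use the triple $(p,\{a,a'\},aa'q)$. If not, we verify $(*)$. When $r_j\notin D_L(aq)$, the bound on $t_pt_{aq}$ comes from the triple $(pr_j,\{r_j\},aq)$. When $r_j\in D_L(aq)$, the element $aq$ has adjacent left descents $r_j$ and $a'$. Then $t_{aq}\in u\LL$, and we apply the last part of Proposition \ref{bound} with $K=\emptyset$.
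\end{proof}

For longer $d$ we use the geometric representation, with simple roots $e_r$ and $\langle e_r,e_{r'}\rangle=-\cos(\pi/m(r,r'))$. A positive root $\beta$ \emph{dominates} a positive root $\gamma$ if $w\beta<0$ implies $w\gamma<0$. It is \emph{small} if it dominates only itself. We need two facts from \cite{BH}; see also \cite[\S4.7]{BB}. If $\beta$ is small and $\langle\beta,e_r\rangle<0$, then $r\beta$ is small if and only if $\langle\beta,e_r\rangle>-1$. Every small root is reached from a simple root by such steps.

The next lemma is a special case of Brink's description of small roots \cite{Br}. A \emph{star root} is a root
\[
Ke_a=e_a+\sum_{r\in K}\kappa_re_r,\qquad \kappa_r=2\cos(\pi/m(a,r)),
\]
where $K$ is an independent set of neighbours of $a$, possibly empty.

\begin{lemma}\label{small}
Suppose that $m\ge4$, and let $\beta$ be small.
\begin{itemize}
\item[(i)] The root $\beta$ is a star root or lies in a finite rank $2$ parabolic subsystem.
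\item[(ii)] If $r\notin\supp\beta$ and $r\beta\ne\beta$ is small, then $\beta=Ke_a$, where $a$ is the only neighbour of $r$ in $\supp\beta$, and $r\beta=(K\cup\{r\})e_a$.
\item[(iii)] If $s\beta$ and $t\beta$ are small and $I\subseteq\supp\beta$, then $\supp\beta=I$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\beta$ have one of the forms in (i). Its nonzero coefficients are $1$ or at least $\sqrt2$, and if the coefficient of $e_a$ is $1$ then $\beta$ has the form $Ke_a$. Adjacent simple roots have inner product at most $-1/\sqrt2$. So if $r\notin\supp\beta$ and $-1<\langle\beta,e_r\rangle<0$, then $r$ has just one neighbour in $\supp\beta$, and that neighbour has coefficient $1$. This gives the conclusion of (ii).

If $\beta=Ke_a$ with $|K|\ge2$, then $\langle\beta,e_r\rangle>0$ for $r\in K$, and $\langle\beta,e_a\rangle=1-\frac12\sum\kappa_r^2\le-1$. Thus the permitted steps preserve the forms in (i), which proves (i) and (ii). A counterexample to (iii) would be $Ke_a$ with $|K|\ge2$ and $a\in I$, but then $a\beta$ is not small.
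\end{proof}

\begin{lemma}\label{reduced}
If $m\ge4$ and $k\ge3$, then the product $xdy$ is reduced.
\end{lemma}

\begin{proof}
Suppose not. Concatenate reduced words for $x$, $d$ and $y$, and let $\sigma g\sigma'$ be a shortest nonreduced factor, where $\sigma,\sigma'\in S$. By (a), $\sigma$ lies in $x$ and $\sigma'$ lies in $y$. The exchange condition gives $ge_{\sigma'}=e_\sigma$.

For any splitting $g=g_1g_2$ of the word, the root $\beta=g_1^{-1}e_\sigma=g_2e_{\sigma'}$ is made negative by both $\sigma g_1$ and $\sigma'g_2^{-1}$. Any other root dominated by $\beta$ would be made negative by both $g_1$ and $g_2^{-1}$. This is impossible because $g$ is reduced, so $\beta$ is small.

Splitting along $d$, we obtain small roots $\beta_0,\dots,\beta_k$ with
\[
\beta_i=r_i\beta_{i-1},\qquad xr_1\cdots r_i\,\beta_i<0,\qquad y^{-1}\beta_k<0.
\]
By (a), none has support contained in $I$. None is fixed by $W_I$, since $x$ and $(w_Iy)^{-1}$ would then both make it negative.

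We claim that if $i\ge1$ and $r_i\notin\supp\beta_i$, then $r_i$ fixes $\beta_i$. Otherwise $\beta_i=Ke_a$ by Lemma \ref{small}(ii), where $a$ is adjacent to $r_i$ and $K$ commutes with $r_i$. Let $p=xr_1\cdots r_i$, $K'=K\cap D_R(p)$ and $p'=pK'$. Then $p'e_{r_i}<0$, and $p'e_r>0$ for all $r\in K$. Since $p'(K\setminus K')e_a=p\beta_i<0$, we get $p'e_a<0$. So the prefix $p'$ of $xd$ has adjacent right descents, contrary to (b).

Now let $i\in\{1,2\}$. By Lemma \ref{small}(iii), $\supp\beta_i$ omits $r_i$ or $r_{i+1}$. If it omits $r_i$, the claim shows that it contains no neighbour of $r_i$. So it omits $r_{i+1}$ in either case.

Thus $r_2\notin\supp\beta_1$ and $r_3=r_1\notin\supp\beta_2$, whence also $r_1\notin\supp\beta_1$. By the claim, $r_1$ fixes $\beta_1$, so $r_2$ does not. By Lemma \ref{small}(ii), the coefficient of $e_{r_2}$ in $\beta_2$ is at least $\sqrt2$. The same lemma, applied to $\beta_2$ and $r_3$, says that this coefficient is $1$, a contradiction.
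\end{proof}

\section{Main results}

We can now extend Theorem \ref{green}.

\begin{theorem}\label{main}
Let $X$ be any finite Coxeter graph.
\begin{itemize}
\item[(i)] If $\alpha(X)\le m(X)$, then $t_z\in\LL$ for all $z\in W$, and $X$ has the projection property.
\item[(ii)] If $\alpha(X)<m(X)$, then $\theta(C'_z)=0$ for all $z\notin W_c$, and $X$ has Property G.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $\alpha\le m$. We show by induction on length that
\begin{equation}\label{est}
\deg t_z\le\max(-1,\alpha-m)\qquad(z\notin W_c).
\end{equation}
The inductive hypothesis gives $H(n)$ for $n=\ell(z)-1$. Write $z=xw_Iy$ as in \S3. By \eqref{rel},
\[
t_z=-\sum_{d\ne w_I}u^{m(s,t)-\ell(d)}\,t_xt_dt_y .
\]
If $\ell(d)\le1$, the term has degree at most $\alpha-m(s,t)$ by Proposition \ref{bound}. If $\ell(d)=2$, Lemma \ref{walk} gives the bound in \eqref{est}. Now let $\ell(d)\ge3$. When $m=3$, Lemma \ref{walk} bounds the degree of the term by $\max(-1,\alpha-3)$. When $m\ge4$, Lemma \ref{reduced} and $H(n)$ bound it by $-1$. This proves \eqref{est}.

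It follows that $t_w\in\LL$, and so $\theta(C'_w)\equiv t_w$, for all $w\in W$. As $\theta(C'_w)$ is bar-invariant, (i) follows. If $\alpha<m$ and $z\notin W_c$, then $\theta(C'_z)\equiv0$ by \eqref{est}, so $\theta(C'_z)=0$. Lemma \ref{closed} completes the proof.
\end{proof}

\begin{corollary}\label{rank}
Property G holds if no three distinct generators commute pairwise. It holds for every Coxeter group of rank at most $3$. The projection property holds for every Coxeter group of rank at most $4$. \qed
\end{corollary}

\begin{remark}
By \cite[Theorem 2.2.3]{GL3}, part (ii) implies that $W_c$ is a union of two-sided cells when $\alpha<m$. This includes types $F_4$, $H_3$ and $H_4$, which were checked by computer in \cite{GL3}.
\end{remark}

\begin{remark}\label{delta}
If $\alpha\le2$, the structure constants lie in $\N[\delta]$. To see this, let $s\in D_L(y)$. By the mirror image of (G2), $c_xc_y=\delta^{-1}(c_xc_s)c_y$ is an $\N[\delta]$-combination of elements $\delta^{-1}c_{x'}c_y$ with $s\in D_R(x')$. These are bar-invariant, and have degree at most $1$ by Lemma \ref{span} and Proposition \ref{bound}. Their coefficients therefore have the form $i\delta+j$ with $i,j\in\mathbb Z$, and (G5) forces $i,j\ge0$.
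\end{remark}

\section{Some counterexamples}

In \S5 we show that the hypotheses of Theorems \ref{green} and \ref{main} cannot be dropped. We begin with simply laced stars.

\begin{theorem}\label{stars}
Let $X$ be the simply laced star with centre $p$ and $n+2$ leaves. Divide the leaves into a set $J$ of size $n$ and a set $A=\{a,a'\}$, and let $w=JpApJ\in W_c$.
\begin{itemize}
\item[(i)] If $n=2$, then $c_ac_w=-c_{Ja}$. So positivity and {\rm(G2)} fail in type $\widetilde D_4$.
\item[(ii)] If $n=3$, then $\theta(C'_w)=c_w-c_{Ja}-c_{Ja'}$. So the projection property fails. Property W also fails.
\item[(iii)] If $n=4$, then Property B fails.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\gamma=pAp$ and $h=b_Jt_\gamma b_J$. For $J',J''\subseteq J$, the word $J'\gamma J''$ has no bad chain, so
\begin{equation}\label{hexp}
h=\sum_{J',J''\subseteq J}u^{2n-|J'|-|J''|}\,t_{J'\gamma J''}\equiv t_w .
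\end{equation}
On the other hand, $t_A=b_A-ub_a-ub_{a'}+u^2$, and hence
\[
t_\gamma=b_\gamma+(u^2\delta-2u)b_p-u(b_pt_A+t_Ab_p)+u^2t_A .
\]
We have $b_J^2=\delta^nb_J$, $b_Jb_pb_J=\delta^{n-1}b_J$ and $(u^2\delta-2u)\delta=u^4-1$. Therefore
\begin{equation}\label{hform}
h=b_w+(u^4-1)\delta^{n-2}\,b_J(1+t_A).
\end{equation}
Since $b_ab_w=\delta^{n-1}b_{JA}$ and $b_a(1+t_A)=vb_A$, we obtain
\begin{equation}\label{bah}
b_ah=u^2\delta^{n-1}b_{JA}.
\end{equation}

(i) By \eqref{hexp} and \eqref{hform}, the bar-invariant element $b_w-b_J-b_{JA}$ is congruent to $t_w$, so it is $c_w$. Hence $c_ac_w=\delta b_{JA}-b_{Ja}-\delta b_{JA}=-c_{Ja}$.

(ii) In the same way, $c_w=b_w-\delta b_J-\delta b_{JA}+b_{Ja}+b_{Ja'}$. In $\HH$, the product $C'_pC'_AC'_p$ equals $T_\gamma+u^2(C'_A+1)$ plus a $u\A^-$-combination of elements $T_{A'pA''}$ with $A',A''\subseteq A$. The word $(JA)p(JA)$ is reduced, because $JAp$ sends the simple root of each leaf to a positive root. Also $u^2\delta^3-\delta\in u\A^-$. It follows that the bar-invariant element
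\[
C'_JC'_pC'_AC'_pC'_J-\delta C'_J(C'_A+1)
\]
is $T_w$ plus a $u\A^-$-combination of standard basis elements, and so equals $C'_w$. Thus $\theta(C'_w)=b_w-\delta b_J-\delta b_{JA}$, as required.

Each $aJ'\gamma J''$ is weakly complex. So Property W and \eqref{hexp} would give $b_ah=t_ah+uh\in u\LL$, contradicting \eqref{bah}.

(iii) Given a form as in Property B, equation \eqref{bah} yields
\[
u^2\delta^3\langle b_{JA},b_{JA}\rangle=\langle h,b_ab_{JA}\rangle=\delta\langle h,b_{JA}\rangle .
\]
The left side has degree $1$ in $v$. The right side has degree at most $0$, because $h\equiv t_w$ and $b_{JA}\equiv t_{JA}$.
\end{proof}

\begin{proposition}\label{B3}
Positivity fails in type $\widetilde B_3$.
\end{proposition}

\begin{proof}
Let $p$ be the centre and $a,j,q$ the leaves, with $m(p,q)=4$. Put $J=\{j,q\}$, $\gamma=paqp$ and $w=J\gamma J$. As in \eqref{hexp}, we have $h=b_Jt_\gamma b_J\equiv t_w$. The relations give $b_Jt_q=vb_J$, $b_Jb_pb_J=\delta b_J$ and $b_Jb_pb_qb_pb_J=2\delta b_J$. Expanding $t_\gamma$ as before, we find
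\[
h=b_w+(u^2\delta^2-3u\delta)b_J+(u^3-v)b_J(b_a-u).
\]
Hence $c_w=b_w-b_J-\delta b_{Ja}$. Since $b_ab_w=\delta^2b_{Ja}$, we get $c_ac_w=-c_{Ja}$.
\end{proof}

We next show that the estimate \eqref{est} is attained when the other labels are large.

\begin{proposition}\label{conv}
Let $X$ be connected, let $I=\{s,t\}$ be an edge with finite label $k$, and suppose that all other labels are at least $8$.
\begin{itemize}
\item[(i)] If $I$ contains a leaf and $\alpha\ge k$, then Property W fails.
\item[(ii)] If $I$ contains a leaf or $k\ge4$, and $\alpha>k$, then the projection property fails.
\end{itemize}
\end{proposition}

\begin{proof}
Put $Y=S\setminus I$. If $I$ contains a leaf, call it $s$. In this \emph{leaf case}, choose an independent set of size $\alpha$ containing $s$, and let $J$ consist of its other elements. Otherwise let $J$ be any independent set of size $\alpha$. Let $g$ be the product of the elements of $Y$ in weakly decreasing order of distance from $I$. Let $x$ be the word $(J\setminus D_L(g))\,g$. Up to commutations, $x$ begins with $J$.

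\emph{Step 1: two elements.} Choose $a\in Y$ with a neighbour $r\in I$. Form a word $f_0$ by inserting $a$ between two copies of $r$ in a braid for $I$. Consider the words $xfx^{-1}$, where $f$ is $f_0$ or an alternating word in $s,t$ of length between $2$ and $k$. By the choice of $g$ and $x$, any two equal letters in such a word are separated by a neighbour.

For an edge other than $I$, an alternating subsequence takes at most five letters from $gfg^{-1}$, and at most one from each end. It therefore has length at most $7$. So any braid in these words, or in their subwords, is a braid for $I$. The word $x$ has at most one letter from $I$, and none in the leaf case. Such a letter is followed in $x$ by a neighbour from $Y$, so it lies on no bad chain.

It follows that $xfx^{-1}$ has no bad chain unless $f$ is a braid, in which case $f$ is the only one. Hence $w=xf_0x^{-1}$ lies in $W_c$, and $z_0=xw_Ix^{-1}$ is reduced by Tits' theorem. Since $w$ covers $z_0$ in the Bruhat order, $\mu(z_0,w)=1$.

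\emph{Step 2: leading terms.} Let $z<w$ with $z\notin W_c$. We claim that $\deg t_z\le\alpha-k$ and that all coefficients of $v^{\alpha-k}$ in $t_z$ are nonpositive. We also claim that one of them is negative if $z=z_0$.

Up to commutations, some subword of $w$ is a reduced word $x_1w_Ix_2$ for $z$. Together, $x_1$ and $x_2$ have at most two letters from $I$, and none in the leaf case. Apply \eqref{rel}, and consider the term $-u^{k-\ell(d)}t_{x_1}t_dt_{x_2}$.

Suppose that $\ell(d)\ge2$. Then $d$ involves both $s$ and $t$, so equal letters of $x_1dx_2$ are still separated by neighbours. The last letter of $x_1$ from $I$, if there is one, is not a right descent of $x_1$. It is therefore followed in $x_1$ by a neighbour from $Y$. So a convex alternating chain in $s,t$ that meets $x_1$ has length at most $3$, and similarly for $x_2$. Hence $x_1dx_2$ has no bad chain, and the term lies in $u\LL$.

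Suppose that $\ell(d)\le1$. Then $x_1dx_2$ has fewer than $k$ letters from $I$, so none of its subwords contains a braid. The quadratic and commutation relations alone express $t_{x_1}t_dt_{x_2}$ as an $\N[v-u]$-combination of basis elements. The calculation is the same in the group obtained by making all labels infinite. There Proposition \ref{bound} applies, and bounds the degree by $\alpha-\ell(d)$. This proves the first claim.

For $z_0$, the expansion of $t_xt_{x^{-1}}$ contains $(v-u)^{|J|}t_J$, because $x$ begins with $J$. The required negative coefficient comes from $d=s$ in the leaf case, where $s$ commutes with $x$, and from $d=1$ otherwise.

\emph{Step 3: conclusion.} In the leaf case, $sz_0=x(sw_I)x^{-1}$ lies in $W_c$. So $z_0$ is weakly complex and $t_{z_0}$ has degree $\alpha-k\ge0$, proving (i).

If $\alpha>k$, the coefficient of $v^{\alpha-k-1}$ in $\theta(C'_w)-t_w=\sum_{z<w}P^*_{z,w}t_z$ is the sum, over $z\notin W_c$, of $\mu(z,w)$ times the coefficient of $v^{\alpha-k}$ in $t_z$. As $\mu(z,w)\ge0$, Step 2 shows that this sum is nonzero. So $\theta(C'_w)\not\equiv t_w$, proving (ii).
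\end{proof}

\begin{example}\label{sharp}
Fix $k\ge3$, and consider a star with one edge labelled $k$ and the others labelled $\infty$. With $k$ leaves we have $\alpha=m$, and Property W fails. With $k+1$ leaves we have $\alpha=m+1$, and the projection property fails. So neither inequality in Theorem \ref{main} can be relaxed. The case $k=3$ and Proposition \ref{B3} show that both ranks in Corollary \ref{rank} are best possible.
\end{example}

\section{Classification results}

We first show that the conditions of Theorem \ref{main} are necessary when the labels are large.

\begin{theorem}\label{large}
Let $X$ be connected, with all labels at least $8$.
\begin{itemize}
\item[(i)] The projection property holds if and only if $\alpha\le m$.
\item[(ii)] If all labels are equal, then Property G, Property W and the inequality $\alpha<m$ are equivalent.
\end{itemize}
\end{theorem}

\begin{proof}
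Part (i) follows from Theorem \ref{main} and Proposition \ref{conv}(ii). For (ii), it remains to refute Property W when $\alpha\ge m$. Take an independent set $M$ of size $m$, and a minimal connected induced subgraph $X_0$ containing it. Every vertex of $X_0$ outside $M$ is a cut vertex. In an end block of $X_0$, the vertices other than the cut vertex therefore lie in $M$. They also form a connected graph, so there is only one of them, and it is a leaf. Now apply Proposition \ref{conv}(i) to $X_0$.
\end{proof}

For the affine groups and trees, we apply Green's theorem to a subgraph and then attach a leaf.

\begin{lemma}\label{leaf}
Let $r$ be a leaf of $X$, joined to $p$ by an edge labelled $3$. Suppose that $X'=X\setminus\{r\}$ is star reducible, and put $X''=X'\setminus\{p\}$. Let $\gamma\in W_c(X')$ involve $p$ at least twice. Suppose that there are vertices $s,s'$ of $X''$ and elements $x,x',x''\in W_c(X'')$ with
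\[
c_sc_\gamma=c_x,\qquad c_{s'}c_\gamma=c_{x'},\qquad c_{s'}c_x=c_{x''},\qquad x'\ne x''.
\]
Then positivity fails for $X$.
\end{lemma}

\begin{proof}
Write $c_\gamma=t_\gamma+\sum q_yt_y$, and let $M(y)$ be the coefficient of $u$ in $q_y\in u\A^-$. We have $s\gamma>\gamma$, since $c_sc_\gamma\ne\delta c_\gamma$. Now $b_st_y$ equals $vt_y+t_{sy}$ if $sy<y$, and $t_{sy}+ut_y$ otherwise. By Theorem \ref{green} for $X'$, it follows that
\[
c_sc_\gamma=c_{s\gamma}+\sum_{sy<y}M(y)c_y .
\]
As $x$ does not involve $p$, we have $x\ne s\gamma$, and so $M(x)=1$.

We next compute $b_rt_yb_r$ for $y\in W_c(X')$.
\begin{itemize}
\item If $y$ involves $p$ at least twice, then $ryr\in W_c$ and $b_rt_yb_r\equiv t_{ryr}$.
\item If $y$ does not involve $p$, then $b_rt_yb_r=\delta b_rt_y$.
\item If $y=y_1py_2$ involves $p$ exactly once, then $b_rt_yb_r=-u^2b_rt_{y_1}t_{y_2}$, because $b_rt_pb_r=-u^2b_r$.
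\end{itemize}
In the last case the result lies in $u\LL$. Indeed, by \cite[Theorem 2.1, Lemmas 2.9 and 2.10]{G1}, in a star reducible group a monomial obtained from $b_y$ by deleting $i$ factors has degree at most $i$. Hence $\deg t_{y_1}t_{y_2}\le1$. Adding up the three cases and using bar-invariance, we obtain
\[
c_rc_\gamma c_r=c_{r\gamma r}+\sum_{y\in W_c(X'')}M(y)c_{ry}.
\]

Thus $c_{rx}$ occurs in $c_rc_\gamma c_r$. Since $r$ commutes with $X''$, we have $c_{s'}c_{rx}=c_{rx''}$. Positivity would therefore force $c_{rx''}$ to occur in $c_{s'}c_rc_\gamma c_r$. But this product is $c_rc_{x'}c_r=\delta c_{rx'}$.
\end{proof}

Let $T_{2,2,3}$ be the simply laced tree with one branch point and arms of lengths $2$, $2$ and $3$.

\begin{proposition}\label{fail}
Positivity fails in types $\widetilde B_n$ $(n\ge3)$, $\widetilde D_n$ $(n\ge4)$, $\widetilde E_7$ and $T_{2,2,3}$.
\end{proposition}

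\begin{proof}
Types $\widetilde B_3$ and $\widetilde D_4$ were treated in \S5. In the other cases we apply Lemma \ref{leaf}. In a simply laced star reducible group, (G3) and its mirror image show inductively that $c_w=b_w$ for all $w\in W_c$.

\emph{Types $\widetilde B_n$ and $\widetilde D_n$.} Label the graph so that $r$ and $p_0$ are leaves attached to $p=p_1$, and $p_1,\dots,p_k$ is a path with $k\ge2$. Let $Q$ be the set of leaves attached to $p_k$, and fix $q\in Q$. Put $\varepsilon=1$ in type $\widetilde B$ and $\varepsilon=0$ in type $\widetilde D$. For $\gamma_i=p_i\cdots p_kQp_k\cdots p_i$, property (G3) in $X'$ gives $c_{\gamma_i}=b_{\gamma_i}-\varepsilon b_{p_i}$. The relations give
\[
b_{p_2}b_{\gamma_0}=b_{p_0}b_{\gamma_2},\qquad b_qb_{\gamma_i}=(1+\varepsilon)b_Qb_{p_i}.
\]
We may therefore take $\gamma=\gamma_0$, $s=p_2$, $s'=q$, $x=p_0\gamma_2$, $x'=p_0Q$ and $x''=p_0Qp_2$.

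In the remaining two cases the vertices are digits, with $r=7$ and $p=6$. A triple $iji$ stands for the leftmost available use of $b_ib_jb_i=b_i$, up to commutations.

\emph{Type $\widetilde E_7$.} Take the path $1,\dots,7$ with $0$ attached to $4$, so that $X'=E_7$. Let
\[
\gamma=05\cdot46\cdot35\cdot24\cdot013\cdot24\cdot35\cdot46\cdot05,\qquad s=2,\quad s'=3.
\]
The reductions $232$, $454$, $040$, $656$, $434$, $040$, $565$ give $b_2b_\gamma=b_x$ with $x=05\cdot2132$. The reductions $343$, $565$, $040$, $323$, $545$, $323$, $040$, $565$ give $b_3b_\gamma=b_{x'}$ with $x'=0135$. Finally $b_3b_x=b_{x''}$ with $x''=0135\cdot2$.

\emph{Type $T_{2,2,3}$.} Take branch point $0$ and arms $(1,2)$, $(3,4)$, $(5,6,7)$, listed outwards, so that $X'=\widetilde E_6$. Let
\[
\gamma=15\cdot06\cdot35\cdot04\cdot13\cdot02\cdot15\cdot06\cdot35,\qquad s=4,\quad s'=3.
\]
The reductions $434$, $050$, $101$, $656$, $010$, $303$, $565$ give $x=12\cdot43\cdot5$. The reductions $303$, $565$, $101$, $343$, $505$, $121$, $303$, $565$ give $x'=135$. Finally $x''=135\cdot2$.

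In both cases, any two consecutive copies of a letter in $\gamma$ are separated by at least two occurrences of its neighbours, so $\gamma\in W_c$.
\end{proof}

\begin{theorem}\label{class}
Let $X$ be an irreducible affine Coxeter graph or a simply laced tree. Then positivity holds if and only if Property G holds. This happens precisely in the following cases.
\begin{itemize}
\item[(i)] The graph $X$ is affine, and is not of type $\widetilde B_n$ $(n\ge3)$, $\widetilde D_n$ $(n\ge4)$ or $\widetilde E_7$.
\item[(ii)] The graph $X$ is a star reducible simply laced tree.
\end{itemize}
\end{theorem}

\begin{proof}
In types $\widetilde A_n$ and $\widetilde C_n$, we have $\theta(C'_z)=0$ for all $z\notin W_c$; see \cite{Sh} and \cite[\S2, Remark 3.6]{G2}. So Lemma \ref{closed} applies. Type $\widetilde G_2$ is covered by Corollary \ref{rank}. Types $\widetilde E_6$, $\widetilde E_8$, $\widetilde F_4$ and the trees in (ii) are covered by Theorem \ref{green}. Positivity fails in the other affine types by Proposition \ref{fail}.

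Now let $X$ be a simply laced tree with positivity. It contains no $\widetilde D_n$, so it is a path or has a single branch point with three arms. Since it contains neither $\widetilde E_7$ nor $T_{2,2,3}$, it is $A_n$, $D_n$, $E_n$ or $\widetilde E_6$.
\end{proof}

\section{Concluding remarks}

The minus sign in Theorem \ref{stars}(i) has its origin in type $D_4$. If $p$ is the branch point and $K$ the set of leaves, then $C'_KC'_pC'_K=C'_{KpK}+(\delta^2+1)C'_K$, and so $\theta(C'_{KpK})=-c_K$. Green singled out the element $KpK$ in \cite[Remark 3.6]{G2}. It does not affect positivity in type $D_4$, but it does as soon as a fourth leaf is present.

We have not classified all Coxeter graphs with Property G. Such a classification would have to combine the inequality $\alpha<m$ with families such as $A_n$ and $E_n$, in which $\alpha$ is unbounded. We also do not know whether positivity itself can fail when $\alpha=m\ge4$, or whether the structure constants in Theorem \ref{main}(ii) always lie in $\N[\delta]$.

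\end{document}
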